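\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\exlin}{ex^{\mathrm{lin}}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}

\title{\bfseries Linear Tur\'an Numbers of Arbitrary Uniform Hypertrees\\via a Self-Bounding Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be an $r$-uniform hypertree with $k\ge2$ edges.  Every $n$-vertex linear $r$-uniform $T$-free hypergraph is shown to have at most
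\[
 \frac{(r-1)(k-2)+1}{r}\,n
\]
edges.  For $r=2$ this is the Erd\H{o}s--S\'os theorem.  In general it improves the known bound for arbitrary hypertrees by a factor of $r$, and for infinitely many $r$ it is within a factor of two of the truth when $k=r+1$.  Among expansions of graph trees with $k\ge r$ edges, the largest linear Tur\'an number is shown to have order $kn/\log r$ for large $n$, with absolute implied constants.  Steiner systems, which give $(k-1)n/r$ edges, are therefore far from extremal in large uniformity.  This can happen even for paths.

The first bound comes from a recursively defined potential that measures the risk of failing to complete a partial embedding.  Linearity makes the potential self-bounding with respect to the set of forbidden vertices.  It is then subadditive over subtrees, and its sum over all incidences of the host can be estimated one tree edge at a time.  The logarithmic factor for expansions is obtained by a weighted random embedding, and a random subconfiguration of a projective plane shows that it is optimal.
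\end{abstract}

\section{Introduction}

In a \emph{linear} hypergraph, no two edges share more than one vertex.  The linear Tur\'an number $\exlin_r(n,F)$, studied systematically by Collier-Cartaino, Graber, and Jiang \cite{CGJ}, is the largest size of an $F$-free linear $r$-uniform hypergraph of order $n$.  Gy\'arf\'as, Ruszink\'o, and S\'ark\"ozy \cite{GRS} began the investigation of acyclic $F$.  Sharp results are known for some small trees, including the crown \cite{TWZZ} and the five-edge path \cite{TWZ} when $r=3$, and the four-edge path in every uniformity \cite{Ramani,AdakVerma}.  For an arbitrary hypertree with $k$ edges, the known bounds are far apart.  Disjoint Steiner systems give $(k-1)n/r$ edges under the usual existence assumptions \cite{AdakVerma}.  Deleting vertices of small degree and embedding greedily gives the upper bound $((r-1)(k-2)+1)n$, which for $r=3$ is the bound $(2k-3)n$ of \cite{GRS}.  For paths, Zhou and Yuan \cite{ZhouYuan} obtained $(2r-3)kn/2$.  When $r=2$, closing the gap was the Erd\H{o}s--S\'os conjecture, recently proved by GPT-6 Astra; see \cite{AdamczewskiBloom,RiordanScott,Frederickson}.  That proof extends to tight trees \cite{MubayiVerstraete}, which are not linear when $r\ge3$ and there is more than one edge.

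An $r$-uniform \emph{hypertree} is built from a single edge by repeatedly adding an edge that has exactly one vertex in the part already built.  The \emph{expansion} $G^r$ of a graph $G$ enlarges each edge by $r-2$ new vertices of degree one, and $P_k^r$ is the expansion of the $k$-edge path.  For a hypertree $T$, put
\[
 \pi_r(T)=\sup_n\frac{\exlin_r(n,T)}{n}.
\]
Taking disjoint unions shows that this supremum is also the limit as $n\to\infty$.

The main result is an Erd\H{o}s--S\'os theorem for linear hypergraphs.

\begin{theorem}\label{thm:main}
Let $r,k\ge2$, and let $T$ be an $r$-uniform hypertree with $k$ edges.  Every linear $r$-uniform $T$-free hypergraph $H$ satisfies
\begin{equation}\label{eq:main}
 |E(H)|\le\frac{(r-1)(k-2)+1}{r}\,|V(H)|.
\end{equation}
If $r\ge3$ and equality holds, then $H$ is regular.
\end{theorem}

Thus the minimum-degree hypothesis of the greedy embedding may be replaced by the same hypothesis on the average degree.  Equality is attained by cliques when $r=2$, by matchings when $k=2$, and by projective planes of order $r-1$ when $T=P_3^r$.  For generalized crowns, which consist of a base edge and disjoint pendant edges, \eqref{eq:main} was proved by Adak \cite{Adak}, following Zhang, Broersma, and Wang \cite{ZBW}; see \cite{RamaniRepulsion} for a refinement.  Crowns also show that little room remains in \eqref{eq:main}.  The \emph{full crown} has $r$ pendant edges, so $k=r+1$.  When $r-1$ is a power of two, a construction of Ramani \cite{RamaniArcs}, recalled in Section~\ref{sec:constructions}, gives it density at least $(k-1)/2$.  The coefficient in \eqref{eq:main} is less than $k-1$.

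For expansions, the order of magnitude can be determined in both parameters at once.

\begin{theorem}\label{thm:expansions}
There are absolute constants $c,C>0$ such that, for all $k\ge r\ge2$,
\[
 \frac{ck}{\ln r}\le\max_G\pi_r(G^r)\le\frac{Ck}{\ln r},
\]
where $G$ ranges over the trees with $k$ edges.
\end{theorem}

In particular, the maximum of $\pi_r(T)$ over all $k$-edge hypertrees is within a factor $O(\log r)$ of the coefficient in \eqref{eq:main} whenever $k\ge r$.  The lower bound in Theorem~\ref{thm:expansions} comes from a double star.  Large degrees are not needed to beat the Steiner systems, however.

\begin{theorem}\label{thm:paths}
If $r-1$ is a prime power, $k\ge2$, and $k\ge40r\ln k$, then
\[
 \pi_r(P_k^r)\ge\frac{k}{40\ln k}.
\]
\end{theorem}

Hence, for these $r$, the density of $P_k^r$ exceeds $k/r$ throughout a range of $k$ that extends to $e^{r/40}$.

Theorem~\ref{thm:main} is derived from a more precise statement.  Write $d(x)$ for the degree of $x$, and let
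\[
 \Sigma(H)=\sum_{x:\,d(x)\ge1}\frac{(r-1)\,d(x)}{d(x)+r-2}.
\]

\begin{theorem}[Extension theorem]\label{thm:extension}
Let $H$ be a linear $r$-uniform hypergraph, where $r\ge2$.  Let $T$ be an $r$-uniform hypertree with $k$ edges, and fix an edge $t$ of $T$.  All but at most
\[
 \frac{k-1}{r}\,\Sigma(H)
\]
edges of $H$ are the image of $t$ under some embedding of $T$ in $H$.
\end{theorem}

The induction behind Theorem~\ref{thm:extension} joins subtrees at a common root and moves the root across an edge.  These two operations are borrowed from the proof of the Erd\H{o}s--S\'os theorem \cite{RiordanScott,Frederickson}.  There, subtrees are kept disjoint by placing them in different intervals of a random vertex ordering.  That device is too expensive here, because an interval containing a proportion $p$ of the vertices retains only a proportion $p^{r-1}$ of the edges through a vertex.  It is replaced by a deterministic potential and one inequality, Lemma~\ref{lem:self-bounding}, which limits the total effect of forbidding each of a family of disjoint sets.  The argument does not use the Erd\H{o}s--S\'os theorem, and so it includes another proof of it.  Sections~\ref{sec:potential}--\ref{sec:extension} prove Theorem~\ref{thm:extension}.  The lower bounds appear in Section~\ref{sec:constructions} and the upper bound for expansions in Section~\ref{sec:random}.  The last section assembles the Tur\'an bounds.

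\section{Branches and the failure potential}\label{sec:potential}

Throughout Sections~\ref{sec:potential}--\ref{sec:extension}, a linear $r$-uniform hypergraph $H$ is fixed, and $\rho=r-1$.

A \emph{branch} is a hypertree with a distinguished vertex of degree one, called its \emph{root}.  The edge containing the root is the \emph{stem}.  If $t$ is an edge of a hypertree, the remaining edges split into the branches \emph{hanging from $t$}.  There is one such branch for each other edge meeting $t$, and it is rooted at the point of intersection.  These branches meet $t$, and each other, only in their roots.

A \emph{task} is a pair $(B,x)$, where $B$ is a branch and $x\in V(H)$.  A \emph{list} $\cL$ is a finite sequence of tasks, and its \emph{size} is the total number of edges in its branches.  Let $U\subseteq V(H)$.  A \emph{realization of $\cL$ outside $U$} consists of one map $V(B)\to V(H)$ for each task $(B,x)$.  The map must send the root to $x$ and every edge onto an edge of $H$.  Moreover, the non-root vertices of all branches in the list must receive pairwise distinct images, none of them in $U$.

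Suppose that $\cL$ is nonempty, with first task $(B,x)$, and let $t$ be the stem of $B$.  A \emph{move} for $(\cL,U)$ is a pair $\mu=(e,\sigma)$ in which $e$ is an edge through $x$, the set
\[
 b_\mu=e\setminus\{x\}
\]
is disjoint from $U$, and $\sigma:t\to e$ is a bijection taking the root to $x$.  The list $\cL_\mu$ is obtained from $\cL$ by replacing $(B,x)$ with the tasks $(B',\sigma(v'))$, in a fixed order, where $B'$ runs over the branches of $B$ hanging from $t$ and $v'$ is the root of $B'$.  Its size is one less than that of $\cL$.

A \emph{menu} is a possibly empty set $S$ of moves that use distinct edges.  Linearity gives the following property:
\begin{equation}\label{eq:disjoint}
 \text{the sets $b_\mu$, $\mu\in S$, are pairwise disjoint and have $\rho$ elements each.}
\end{equation}
Define the \emph{potential} by $\Phi(\varnothing,U)=0$ and
\begin{equation}\label{eq:potential}
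 \Phi(\cL,U)=\min_S\,
 \frac{\rho+\sum_{\mu\in S}\Phi(\cL_\mu,U\cup b_\mu)}{\rho+|S|},
\end{equation}
where $S$ ranges over the menus for $(\cL,U)$.  This is the least probability of failure for a procedure that, at each step, selects a menu, adds $\rho$ dummy moves that cause failure, and then draws a move uniformly at random.  For a list with one task, the potential is written $\Phi(B,x;U)$.

\begin{lemma}\label{lem:realization}
The potential lies in $[0,1]$.  If $\Phi(\cL,U)<1$, then $\cL$ has a realization outside $U$.
\end{lemma}

\begin{proof}
Both claims follow by induction on the size, and the empty list is trivial.  The empty menu has value one, and no menu has negative value.  If $\Phi(\cL,U)<1$, then some move $\mu=(e,\sigma)$ has $\Phi(\cL_\mu,U\cup b_\mu)<1$.  Together with $\sigma$, a realization of $\cL_\mu$ outside $U\cup b_\mu$ is a realization of $\cL$ outside $U$.
\end{proof}

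\section{The self-bounding inequality}

The number of dummy moves in \eqref{eq:potential} is chosen so that the next inequality reproduces itself under the recursion.

\begin{lemma}[Self-bounding inequality]\label{lem:self-bounding}
Let $A_1,\ldots,A_p\subseteq V(H)$ be pairwise disjoint sets, each of size at most $\rho$.  For every list $\cL$ and every set $U$,
\[
 \sum_{i=1}^p\Phi(\cL,U\cup A_i)\le(p+\rho)\,\Phi(\cL,U).
\]
\end{lemma}

\begin{proof}
Use induction on the size of $\cL$, the empty list being trivial.  Put $\phi=\Phi(\cL,U)$ and $\phi^i=\Phi(\cL,U\cup A_i)$.  The assertion is that
\[
 \sum_i(\phi^i-\phi)\le\rho\phi.
\]
Indices with $\phi^i\le\phi$ may be discarded, so assume that $p\ge1$ and $\phi^i>\phi$ for all $i$.  In particular $\phi<1$, and an optimal menu $S$ for $(\cL,U)$ is nonempty.  For $\mu\in S$, write
\[
 \phi_\mu=\Phi(\cL_\mu,U\cup b_\mu),
 \qquad
 \phi^i_\mu=\Phi(\cL_\mu,U\cup b_\mu\cup A_i).
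\]
Every $\mu\in S$ has $\phi_\mu\le\phi$, since otherwise removing $\mu$ would lower the quotient in \eqref{eq:potential}.

The set $S_i=\{\mu\in S:b_\mu\cap A_i=\varnothing\}$ is a menu for $(\cL,U\cup A_i)$.  Therefore
\[
 (\rho+|S_i|)\,\phi^i\le\rho+\sum_{\mu\in S_i}\phi^i_\mu,
 \qquad\text{while}\qquad
 (\rho+|S|)\,\phi=\rho+\sum_{\mu\in S}\phi_\mu.
\]
By \eqref{eq:disjoint}, the set $A_i$ meets at most $\rho$ of the sets $b_\mu$, so $|S|\le\rho+|S_i|$.  Subtraction now gives
\begin{equation}\label{eq:difference}
 |S|(\phi^i-\phi)\le(\rho+|S_i|)(\phi^i-\phi)
 \le\sum_{\mu\in S\setminus S_i}(\phi-\phi_\mu)
   +\sum_{\mu\in S_i}(\phi^i_\mu-\phi_\mu).
\end{equation}

Sum \eqref{eq:difference} over $i$, and consider a fixed $\mu\in S$.  The set $b_\mu$ meets at most $\rho$ of the $A_i$, so $\mu$ contributes at most $\rho(\phi-\phi_\mu)$ through the first sum.  The induction hypothesis, applied to $(\cL_\mu,U\cup b_\mu)$ and the sets $A_i$ disjoint from $b_\mu$, shows that $\mu$ contributes at most $\rho\phi_\mu$ through the second sum.  Its total contribution is at most $\rho\phi$.  Hence
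\[
 |S|\sum_i(\phi^i-\phi)\le|S|\,\rho\phi,
\]
as required.
\end{proof}

Let $\cL\cM$ denote the concatenation of two lists.  Realizations of $\cL$ and $\cM$ compete for vertices, but the dummy moves pay for this competition.

\begin{lemma}[Subadditivity]\label{lem:subadditive}
For all lists $\cL,\cM$ and every set $U$,
\[
 \Phi(\cL\cM,U)\le\Phi(\cL,U)+\Phi(\cM,U).
\]
\end{lemma}

\begin{proof}
Use induction on the size of $\cL$.  There is nothing to prove if $\cL$ is empty.  Otherwise, an optimal menu $S$ for $(\cL,U)$ is also a menu for $(\cL\cM,U)$, and $(\cL\cM)_\mu=\cL_\mu\cM$.  By induction,
\[
 \Phi(\cL\cM,U)
 \le\frac{\rho+\sum_{\mu\in S}\Phi(\cL_\mu,U\cup b_\mu)}{\rho+|S|}
   +\frac{\sum_{\mu\in S}\Phi(\cM,U\cup b_\mu)}{\rho+|S|}.
\]
The first term equals $\Phi(\cL,U)$.  By \eqref{eq:disjoint} and Lemma~\ref{lem:self-bounding}, the second is at most $\Phi(\cM,U)$.
\end{proof}

\section{Proof of the extension theorem}\label{sec:extension}

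For a branch $B$, sum the potential over all incidences of $H$:
\[
 \Psi(B)=\sum_{e\in E(H)}\sum_{x\in e}\Phi(B,x;e).
\]

\begin{lemma}[Incidence sum]\label{lem:incidence}
Every branch $B$ satisfies $\Psi(B)\le|E(B)|\,\Sigma(H)$.
\end{lemma}

\begin{proof}
Let $t$ be the stem of $B$.  Let $B_1,\ldots,B_p$ be the branches hanging from $t$, with roots $v_1,\ldots,v_p$; the case $p=0$ is allowed.  These branches have $|E(B)|-1$ edges in total.  By induction, it suffices to prove
\begin{equation}\label{eq:recursion}
 \Psi(B)\le\Sigma(H)+\sum_{i=1}^p\Psi(B_i).
\end{equation}

Let $h$ be an edge of $H$ and $x\in h$.  Under a uniformly random bijection $t\to h$ that takes the root of $B$ to $x$, each $v_i$ is sent to a uniformly random point of $h\setminus\{x\}$.  Averaging and Lemma~\ref{lem:subadditive} therefore give such a bijection $\sigma_{x,h}$ for which the list $\cL_{x,h}$ of tasks $(B_i,\sigma_{x,h}(v_i))$ satisfies
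\begin{equation}\label{eq:average}
 \Phi(\cL_{x,h},h)\le\frac1\rho\sum_{i=1}^p\sum_{z\in h\setminus\{x\}}\Phi(B_i,z;h).
\end{equation}

Fix a vertex $x$ with $d(x)\ge1$, and let $e$ and $h$ range over the edges through $x$.  By linearity, the pairs $(h,\sigma_{x,h})$ with $h\ne e$ form a menu for the task $(B,x)$ and the set $U=e$.  Thus
\[
 \Phi(B,x;e)\le
 \frac{\rho+\sum_{h\ne e}\Phi(\cL_{x,h},h\cup e)}{\rho+d(x)-1}.
\]
For fixed $h$, Lemma~\ref{lem:self-bounding} applies to the $d(x)-1$ disjoint sets $e\setminus\{x\}$ with $e\ne h$.  It gives
\[
 \sum_{e\ne h}\Phi(\cL_{x,h},h\cup e)\le(\rho+d(x)-1)\,\Phi(\cL_{x,h},h).
\]
Combining the last two inequalities yields
\[
 \sum_{e\ni x}\Phi(B,x;e)
 \le\frac{\rho\,d(x)}{d(x)+\rho-1}+\sum_{h\ni x}\Phi(\cL_{x,h},h).
\]
Now sum over $x$ and insert \eqref{eq:average}.  Each term $\Phi(B_i,z;h)$ occurs once for each of the $\rho$ vertices $x\in h\setminus\{z\}$, with coefficient $1/\rho$.  This proves \eqref{eq:recursion}.
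\end{proof}

To prove Theorem~\ref{thm:extension}, let $B_1,\ldots,B_p$ be the branches of $T$ hanging from $t$, with roots $v_1,\ldots,v_p$.  Call an edge $e$ of $H$ \emph{exceptional} if no embedding of $T$ sends $t$ to $e$.  Let $e$ be exceptional and let $\sigma:t\to e$ be any bijection.  The list of tasks $(B_i,\sigma(v_i))$ has no realization outside $e$, because a realization would extend $\sigma$ to an embedding of $T$.  Lemmas~\ref{lem:realization} and~\ref{lem:subadditive} give $\sum_i\Phi(B_i,\sigma(v_i);e)\ge1$.  Averaging over $\sigma$ shows that
\[
 1\le\frac1r\sum_{i=1}^p\sum_{x\in e}\Phi(B_i,x;e).
\]
The potential is nonnegative, so the number of exceptional edges is at most $\frac1r\sum_i\Psi(B_i)$.  The branches $B_i$ have $k-1$ edges in total, and Lemma~\ref{lem:incidence} completes the proof.

\section{Constructions from projective planes}\label{sec:constructions}

Let $\Gamma(s,d)$ be the hypergraph whose vertices are the axis-parallel lines of the grid $[d]^s$, with one edge for each grid point, consisting of the $s$ lines through it.  It is linear, $s$-uniform, and $d$-regular.

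The first construction is the blocking amalgamation of \cite{RamaniArcs}, applied to a hyperoval.  It is not new, and is included to make the sharpness statement checkable.

\begin{proposition}\label{prop:crown}
If $r\ge3$ and $r-1$ is a power of two, then the full crown $T$ has $\pi_r(T)\ge r/2$.
\end{proposition}

\begin{proof}
Put $q=r-1$.  The plane $PG(2,q)$ contains a set $O$ of $q+2$ points with no three collinear.  Its $\binom{q+2}2$ secant lines form an intersecting linear $r$-uniform hypergraph, and there are $q^2-1$ points outside $O$.  For each edge of $\Gamma(q^2-1,d)$, take a copy of this hypergraph and identify the points outside $O$ with the vertices of that edge.  The copies of $O$ remain disjoint.

The resulting hypergraph is linear.  Every edge contains two points of a copy of $O$, and all edges through these points belong to one intersecting family.  Hence no edge is the base of a full crown.  As $d\to\infty$, the ratio of edges to vertices tends to $\binom{q+2}2/(q+2)=r/2$.
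\end{proof}

In this example almost all vertices have degree $r$ and contribute $r/2$ to $\Sigma(H)$, while each remaining vertex contributes at most $r-1$.  Since $k-1=r$, the bound of Theorem~\ref{thm:extension} is asymptotically attained.

\begin{proposition}[Double stars]\label{prop:double-star}
Let $r$ be sufficiently large, let $k\ge r$, and put $a=\lfloor(k-1)/2\rfloor$.  Let $G$ be a tree with two adjacent vertices of degree at least $a+1$.  Then
\[
 \pi_r(G^r)\ge\frac{a}{40000\ln(er)}.
\]
\end{proposition}

\begin{proof}
Put $L=7\ln(er)$ and $R=ra/(32L)$.  By Bertrand's postulate there is a prime $q$ with $R/2\le q+1\le R$.  Then $\theta=2r/(q+1)$ satisfies
\[
 64L/a\le\theta\le128L/a\le1.
\]
The plane $PG(2,q)$ has $N=q^2+q+1$ points and $N$ lines.  Form a set $V$ by taking each point with probability $\theta$, and mark each incident point--line pair with probability $1/8$, all independently.

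Call a line \emph{good} if it contains at least $r$ points of $V$ and at most $r$ of these are marked on it.  The number of points of $V$ on a line has mean $2r$ and variance at most $2r$, and the number of marked ones has mean $r/4$.  By the inequalities of Chebyshev and Markov, a line is good with probability at least $1-2/r-1/4\ge1/2$.  On each good line, choose $r$ points of $V$ that include all its marked points of $V$.  These sets are the edges of a linear $r$-uniform hypergraph $H$ on $V$.  With probability at least $1/3$ there are at least $N/4$ edges, and $|V|>10\theta N$ has probability at most $1/10$.

A copy of $G^r$ yields distinct points $x,y$, together with $a$ lines through $x$ and $a$ lines through $y$, all different from the line $xy$, such that the edges on the first group of lines are disjoint from those on the second.  The two groups of lines cross in $a^2$ distinct points.  No crossing point can both belong to $V$ and be marked on both of its lines.  For a fixed choice of points and lines, these are $a^2$ independent events of probability $\theta/64$.  Hence $H$ contains $G^r$ with probability at most
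\[
 N^2\binom qa^2e^{-\theta a^2/64}
 \le(er)^{4a}(er)^{2a}e^{-La}=(er)^{-a}<\frac1{10},
\]
where $q+1\le ra$ was used.  Some outcome is therefore $G^r$-free and has $|E(H)|/|V|\ge1/(40\theta)\ge a/(5120L)$.
\end{proof}

The construction for paths inflates a projective plane by transversal designs, with random identifications that destroy all large matchings.

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Choose a prime $s$ with $k/(40\ln k)\le s\le k/(20\ln k)$, so that $s\ge r\ge3$.  Take a projective plane of order $r-1$, with $N\le r^2$ points, and replace each point $P$ by the fibre $\{P\}\times\F_s$.  For each line $\ell=\{P_1,\ldots,P_r\}$, choose independent uniformly random permutations $\gamma_{\ell,1},\ldots,\gamma_{\ell,r}$ of $\F_s$, and add the edges
\[
 \{(P_i,\gamma_{\ell,i}(a+ib)):1\le i\le r\},\qquad a,b\in\F_s.
\]
The hypergraph is linear.  It has $Ns$ vertices and $m=Ns^2\le s^4$ edges.

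Put $j=\lceil k/2\rceil$.  Fix $j$ distinct labels $(\ell,a,b)$, of which $j_\ell$ have first coordinate $\ell$.  Whether two edges over the same line meet does not depend on the permutations.  Suppose that no two such edges meet.  Then $j_\ell\le s$, and the edges over $\ell$ occupy a uniformly random $j_\ell$-subset of each fibre over $\ell$.  All these subsets are independent.  A random $j_\ell$-subset avoids $u$ given points of a fibre with probability at most $e^{-uj_\ell/s}$.  Since any two lines meet, the $j$ edges form a matching with probability at most
\[
 \exp\Bigl(-\frac1s\sum_{\{\ell,\ell'\}}j_\ell j_{\ell'}\Bigr)
 \le\exp\Bigl(-\frac{j(j-s)}{2s}\Bigr),
\]
where the sum is over pairs of distinct lines.  This is less than $m^{-j}$, because $s(1+2\ln m)\le9s\ln k<j$.  Some outcome therefore has no matching of size $j$, and hence no $P_k^r$.  Its edge density is $s$.
\end{proof}

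\section{A weighted embedding of expansions}\label{sec:random}

This section proves the following upper bound.  The martingale weights and the entropy estimate follow Johansson's method for colouring triangle-free graphs; see \cite[Chapter~13]{MolloyReed}.

\begin{proposition}\label{prop:upper}
If $r$ is sufficiently large and $G$ is a tree with $k\ge r$ edges, then $\pi_r(G^r)\le7\cdot10^4\,k/\ln r$.
\end{proposition}

Asymptotic notation refers to $r\to\infty$ and is uniform in $k\ge r$.  Set
\[
 D=\Bigl\lceil\frac{10^4rk}{\ln r}\Bigr\rceil,\qquad
 \Lambda=2r^2k,\qquad W=r^{1/100},\qquad\eps=W^{-4}.
\]
Suppose, for a contradiction, that $H$ is a linear $r$-uniform $G^r$-free hypergraph with $n$ vertices and $m>6Dn/r$ edges.

\begin{lemma}[Peeling]\label{lem:peeling}
Let $Z\subseteq V(H)$, and let $a\le b$ and $u$ be positive integers.  Let $F$ be a family of more than $u|Z|/(b-a+1)$ edges, each containing at least $b$ vertices of $Z$.  Then there is a nonempty $F'\subseteq F$ in which every edge contains at least $a$ vertices of $Z$ whose degree in $F'$ exceeds $u$.
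\end{lemma}

\begin{proof}
Delete edges violating the conclusion one at a time.  A deleted edge contains at least $b-a+1$ vertices of $Z$ whose current degree is at most $u$.  Each vertex plays this role at most $u$ times, so some edge survives.
\end{proof}

A \emph{hub} is a vertex of degree greater than $\Lambda$ in $H$.  There are at most $m/(2rk)$ hubs.  If more than $m/2$ edges contained two hubs, Lemma~\ref{lem:peeling} would give a nonempty subfamily in which every edge has two vertices of degree greater than $rk$.  Then $G^r$ could be embedded greedily, with $V(G)$ mapped to such vertices.  Thus at least $m/2$ edges contain at most one hub.

Apply Lemma~\ref{lem:peeling} to these edges, with $Z$ the set of non-hubs, $b=r-1$, $a=\lceil r/2\rceil$, and $u=D$.  Since $b-a+1\ge r/3$, this gives a nonempty family $F'$ and a set $J$ of non-hubs such that every vertex of $J$ has degree greater than $D$ in $F'$, and every edge of $F'$ contains at least $r/2$ vertices of $J$.

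For each $x\in J$, fix $D$ edges $e\in F'$ through $x$.  The pairs $f=(x,e)$ are the \emph{arrows at $x$}, and they form the set $\cA(x)$.  The \emph{body} of $f$ is the set of non-hubs in $e\setminus\{x\}$.  The vertices of $J$ in the body are the \emph{heads} of $f$, and there are at least $r/3$ of them.  Write $f\sim g$, and say that $f$ and $g$ \emph{conflict}, if their bodies meet.  Distinct arrows at one vertex have disjoint bodies.  Consequently an arrow conflicts with at most $r$ arrows at any given vertex.

Let $\tau(x,y,z)$ count the pairwise conflicting triples in $\cA(x)\times\cA(y)\times\cA(z)$.  This function is symmetric and at most $r^2D$.  Call $(x,y,z)$ \emph{dense} if $\tau(x,y,z)>3\eps r^2D$.

\begin{lemma}[Dense triples]\label{lem:dense}
A dense triple consists of three distinct vertices.  For any $x,y\in J$, at most $r^2/\eps$ vertices $z$ make $(x,y,z)$ dense.
\end{lemma}

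\begin{proof}
The first claim follows from $\tau(x,x,z)\le rD$.  Let $x\ne y$.  There are at most $rD$ conflicting pairs $(f,g)\in\cA(x)\times\cA(y)$.  At most one pair uses the same edge twice, and it contributes at most $r$ to each $\tau(x,y,z)$.

For any other pair, the two bodies share exactly one vertex $u$.  At each $z$, at most one arrow has $u$ in its body.  Any further arrow conflicting with both $f$ and $g$ contains two distinct vertices, one from each body, and these determine its edge.  There are at most $r^3$ such arrows over all $z$.  Hence
\[
 \sum_z\max\{\tau(x,y,z)-rD-r,\,0\}\le r^4D.
\]
Since $rD+r\le2\eps r^2D$, each dense triple contributes more than $\eps r^2D$ to this sum.
\end{proof}

Root $G$, and let $c(v)$ be the number of children of $v$, so that $\sum_vc(v)=k$.  The edges of $G$ will be embedded in depth-first order, with a child having a largest subtree always visited last.  The root is mapped to an arbitrary vertex of $J$.  At any stage, let $P\subseteq V(G)$ be the set of embedded vertices and $\psi:P\to J$ their placement.  A vertex of $P$ is \emph{active} if it has a child outside $P$.

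All active vertices lie on the path from the root to the most recently embedded vertex.  Whenever this path continues past an active vertex, the size of the subtree is at least halved.  Hence there are at most $L=1+\log_2(k+1)$ active vertices.

For $x\in J$, put
\[
 N(x)=\sum\bigl\{c(u)c(v):(u,v)\in P^2,\ (x,\psi(u),\psi(v))\text{ is dense}\bigr\}.
\]
Call $z\in J$ \emph{forbidden} if $N(z)>\eps k^2$, or if the image $x$ of some active vertex satisfies
\[
 \sum\bigl\{c(u):u\in P,\ (x,\psi(u),z)\text{ is dense}\bigr\}>\eps k.
\]
Summing over $z$ and using Lemma~\ref{lem:dense} shows that at most $(L+1)r^2/\eps^2$ vertices are forbidden.

No vertex of $G$ will be mapped to a currently forbidden vertex.  Thus $N(x)\le\eps k^2$ just after a vertex is placed at $x$.  While that vertex remains active, embedding a further vertex $v$ increases $N(x)$ by at most $2c(v)\eps k$.  Therefore
\begin{equation}\label{eq:active}
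 N(x)\le3\eps k^2\qquad\text{whenever $x$ is the image of an active vertex.}
\end{equation}

Every arrow carries a weight, initially $w_0(f)=1$.  An arrow is \emph{live} if its weight lies in $(0,W]$, and \emph{frozen} if its weight exceeds $W$.  At step $t$, let $y_t$ be the image of the parent vertex of the next edge of $G$.  An arrow at $y_t$ is \emph{admissible} if it is live, has a head that is not forbidden, and its edge contains no previously used hub and does not contain the image of the root, except possibly as $y_t$.

If the admissible arrows have total weight less than $D/4$, the process halts.  Otherwise, choose an admissible arrow $g_t$ with probability proportional to its weight.  Use its edge, and map the child to a head that is not forbidden.  Let $p_t(f)$ be the conditional probability, given the past, that $g_t\sim f$.  For every live arrow $f$, set
\[
 w_t(f)=
 \begin{cases}
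 0,&g_t\sim f,\\
 w_{t-1}(f)/(1-p_t(f)),&\text{otherwise.}
 \end{cases}
\]
All other weights are unchanged.

Since $p_t(f)\le4rW/D\le1/2$, all weights lie in $\{0\}\cup[1,2W]$.  A live arrow has been live at all earlier times, so its body avoids the bodies of all arrows already chosen.  Every used vertex is the image of the root, a hub, or a member of such a body.  The edge of $g_t$ therefore meets the used vertices only in $y_t$, and $k$ completed steps produce a copy of $G^r$.

For $x,y\in J$, with the convention $0\ln0=0$, define
\[
 X_t(x)=\sum_{f\in\cA(x)}w_t(f),\qquad
 S_t(x)=\sum_{f\in\cA(x)}w_t(f)\ln w_t(f),
\]
and
\[
 Q_t(x,y)=\frac1r\sum_{\substack{f\in\cA(x),\,g\in\cA(y)\\f\sim g}}w_t(f)w_t(g).
\]
Initially $X_0(x)=D$, $S_0(x)=0$, and $Q_0(x,y)\le D$.

\begin{lemma}[Concentration]\label{lem:concentration}
With positive probability, the following hold for all $x,y\in J$ and all $t$ such that $t$ steps are completed:
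\begin{align}
 X_t(x)&\ge0.9D,\label{eq:X}\\
 S_t(x)&\le0.1D+\frac{8r}{D}\sum_{s\le t}Q_{s-1}(x,y_s),\label{eq:S}\\
 Q_t(x,y)&\le1.1D+\frac{16W^3}{rD}\sum_{s\le t}\tau(x,y,y_s).\label{eq:Q}
\end{align}
\end{lemma}

\begin{proof}
Consider a step $t$ that is carried out, condition on the past, and abbreviate $w=w_{t-1}$ and $p=p_t$.  Each weight has zero expected change, and so does $X(x)$.  The expected change of $S(x)$ is
\[
 \sum_{\text{live }f\in\cA(x)}w(f)\ln\frac1{1-p(f)}
 \le2\sum_{f\in\cA(x)}w(f)p(f)\le\frac{8r}{D}\,Q_{t-1}(x,y_t).
\]

Let $p(f,g)$ be the probability that $g_t$ conflicts with both $f$ and $g$.  If both arrows are live, the expected value of $w_t(f)w_t(g)$ is
\[
 w(f)w(g)\,\frac{1-p(f)-p(g)+p(f,g)}{(1-p(f))(1-p(g))}
 \le w(f)w(g)+4W^2p(f,g).
\]
If at most one is live, the product has zero expected change.  Each arrow is chosen with probability at most $4W/D$.  Hence the expected change of $Q(x,y)$ is at most $16W^3\tau(x,y,y_t)/(rD)$.

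At most $r$ arrows at $x$ conflict with $g_t$, and therefore $\sum_{f\in\cA(x)}p(f)\le r$.  It follows that
\[
 \sum_{f\in\cA(x)}|w_t(f)-w(f)|\le rW+2W\sum_{f\in\cA(x)}p(f)\le3rW.
\]
In one step, the quantities $X(x)$, $S(x)$, and $Q(x,y)$ consequently change by at most $3rW$, $3rW(1+\ln(2W))$, and $12rW^2$, respectively.

From each quantity subtract its initial value and the sum of its conditional expected changes, and keep the result constant if the process halts.  This gives a martingale with increments at most $24rW^2$.  By the maximal form of the Azuma--Hoeffding inequality, its absolute value exceeds $D/10$ at some time with probability at most
\[
 2\exp\Bigl(-\frac{(D/10)^2}{2k(24rW^2)^2}\Bigr)\le2e^{-\sqrt k}.
\]

The union bound must not depend on $n$.  Say that $x$ is \emph{near} $y$ if an arrow at $x$ conflicts with an arrow at $y$.  Bodies contain no hubs, so each vertex is near at most $M=Dr^2\Lambda\le2k^8$ vertices.  At step $t$, the martingales for $X(x)$ and $S(x)$ can move only if $x$ is near $y_t$.  The martingale for $Q(x,y)$ can move only if $x$ is near $y$ and one of them is near $y_t$.  Call these martingales \emph{exposed} at step $t$.  There are at most $4M^2$ of them, and they are determined before the step is taken.

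A martingale is zero until it is first exposed, and the tail bound above applies conditionally on the history at that moment.  At most $4kM^2$ martingales are ever exposed.  The probability that any martingale exceeds $D/10$ in absolute value is therefore at most $8kM^2e^{-\sqrt k}<1$.
\end{proof}

Fix an outcome satisfying Lemma~\ref{lem:concentration}.  Since $H$ is $G^r$-free, the process halts at some step $t\le k$.  Put $x=y_t$.  Substituting \eqref{eq:Q} into \eqref{eq:S} gives
\[
 S_{t-1}(x)\le0.1D+9rk+\frac{128W^3}{D^2}\sum_{s'<s<t}\tau(x,y_s,y_{s'}).
\]
Each $u\in P$ is the parent vertex in at most $c(u)$ steps.  By \eqref{eq:active}, at most $3\eps k^2$ terms of the sum come from dense triples.  The sum is therefore at most $6\eps k^2r^2D$.  Since $rk\le10^{-4}D\ln r$,
\[
 S_{t-1}(x)\le0.1D+9\cdot10^{-4}D\ln r+O\Bigl(\frac{D\ln^2r}{W}\Bigr)
 \le10^{-3}D\ln r.
\]
All terms of $S_{t-1}(x)$ are nonnegative, so the frozen arrows at $x$ have total weight at most $S_{t-1}(x)/\ln W\le0.1D$.  By \eqref{eq:X}, the live arrows at $x$ have total weight at least $0.8D$.

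The used hubs and the image of the root exclude at most $k+1$ of these arrows.  The sets of heads are disjoint and have size at least $r/3$, so at most $3(L+1)r/\eps^2$ arrows have only forbidden heads.  The excluded live arrows thus have total weight at most
\[
 (k+1)W+3(L+1)rW^9=o(D).
\]
The admissible arrows have total weight greater than $D/4$, and the process does not halt at step $t$.  This contradiction shows that $m\le6Dn/r$, which proves Proposition~\ref{prop:upper}.

\section{Deduction of the Tur\'an bounds}

Let $H$ and $T$ be as in Theorem~\ref{thm:main}.  It may be assumed that $H$ has an edge.  Delete its isolated vertices, and let $n$ be the remaining order and $d$ the average degree.  Every edge is exceptional, so Theorem~\ref{thm:extension} and Jensen's inequality give
\[
 dn=r|E(H)|\le(k-1)\,\Sigma(H)\le(k-1)\,\frac{(r-1)d}{d+r-2}\,n.
\]
Thus $d\le(r-1)(k-2)+1$, which implies \eqref{eq:main}.  Equality in \eqref{eq:main} rules out isolated vertices.  When $r\ge3$, the function $u\mapsto u/(u+r-2)$ is strictly concave, so equality also forces all degrees to coincide.  This proves Theorem~\ref{thm:main}.

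For sufficiently large $r$, Theorem~\ref{thm:expansions} follows from Propositions~\ref{prop:double-star} and~\ref{prop:upper}.  For bounded $r$, the upper bound follows from Theorem~\ref{thm:main}.  The lower bound then follows from $\Gamma(r,k-1)$, which has edge density $(k-1)/r$ and contains no expansion of the $k$-edge star.

Theorems~\ref{thm:expansions} and~\ref{thm:paths} together determine the order of magnitude for paths whose length is polynomial in the uniformity.

\begin{corollary}
Let $r-1$ be a prime power, let $k\ge2$ and $A>1$, and suppose that $40r\ln k\le k\le r^A$.  Then
\[
 \frac{k}{40A\ln r}\le\pi_r(P_k^r)\le\frac{Ck}{\ln r},
\]
where $C$ is the absolute constant of Theorem~\ref{thm:expansions}.
\end{corollary}

Two gaps remain for general hypertrees.  When $k$ is much larger than $r$, the maximum of $\pi_r(T)$ is determined here only up to a factor $O(\log r)$.  It is also left open whether the graph bound $\pi_r(T)\le(k-1)/2$ holds in every uniformity.  Projective planes attain this value when $k=3$, and Proposition~\ref{prop:crown} attains it when $k=r+1$ and $r-1$ is a power of two.  For $k\ge3$, Theorem~\ref{thm:main} gives $\pi_r(T)\le k-2$, so the graph bound holds in every uniformity up to a factor of two.

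\begin{thebibliography}{99}

\bibitem{Adak}
R.~Adak,
\newblock An upper bound on the linear Tur\'an number of $k$-crowns,
\newblock arXiv:2604.10467, 2026.

\bibitem{AdakVerma}
R.~Adak and P.~Verma,
\newblock Linear Tur\'an numbers of uniform hypertrees,
\newblock arXiv:2607.16854, 2026.

\bibitem{AdamczewskiBloom}
T.~Adamczewski and T.~F.~Bloom,
\newblock FrontierMath Erd\H{o}s,
\newblock arXiv:2609.25050, 2026.

\bibitem{CGJ}
C.~Collier-Cartaino, N.~Graber, and T.~Jiang,
\newblock Linear Tur\'an numbers of linear cycles and cycle-complete Ramsey numbers,
\newblock \emph{Combinatorics, Probability and Computing} 27 (2018), 358--386.

\bibitem{Frederickson}
B.~Frederickson,
\newblock Erd\H{o}s--S\'os via random cyclic orderings,
\newblock arXiv:2609.21159, 2026.

\bibitem{GRS}
A.~Gy\'arf\'as, M.~Ruszink\'o, and G.~N.~S\'ark\"ozy,
\newblock Linear Tur\'an numbers of acyclic triple systems,
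\newblock \emph{European Journal of Combinatorics} 99 (2022), Article 103435.

\bibitem{MolloyReed}
M.~Molloy and B.~Reed,
\newblock \emph{Graph Colouring and the Probabilistic Method},
\newblock Springer, 2002.

\bibitem{MubayiVerstraete}
D.~Mubayi and J.~Verstra\"ete,
\newblock Kalai's conjecture for tight trees,
\newblock arXiv:2609.08012, 2026.

\bibitem{RamaniRepulsion}
M.~Ramani,
\newblock Robust repulsion for growing crowns in linear hypergraphs,
\newblock arXiv:2608.01568, 2026.

\bibitem{RamaniArcs}
M.~Ramani,
\newblock Blocking amalgamations, maximal arcs, and generalized crowns,
\newblock arXiv:2608.16035, 2026.

\bibitem{Ramani}
M.~Ramani,
\newblock Linear Tur\'an numbers of four-edge uniform paths via incidence rank,
\newblock arXiv:2609.20173, 2026.

\bibitem{RiordanScott}
O.~Riordan and A.~Scott,
\newblock A short proof of the Erd\H{o}s--S\'os conjecture,
\newblock arXiv:2609.15893, 2026.

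\bibitem{TWZ}
C.~Tang, H.~Wu, and J.~Zhang,
\newblock The linear Tur\'an number of the $3$-graph $P_5$,
\newblock arXiv:2601.19068, 2026.

\bibitem{TWZZ}
C.~Tang, H.~Wu, S.~Zhang, and Z.~Zheng,
\newblock On the Tur\'an number of the linear $3$-graph $C_{13}$,
\newblock \emph{Electronic Journal of Combinatorics} 29 (2022).

\bibitem{ZBW}
L.-P.~Zhang, H.~Broersma, and L.~Wang,
\newblock A note on generalized crowns in linear $r$-graphs,
\newblock arXiv:2401.12339, 2024.

\bibitem{ZhouYuan}
J.~Zhou and X.~Yuan,
\newblock Tur\'an problems for star-path forests in hypergraphs,
\newblock arXiv:2403.06637, 2024.

\end{thebibliography}
\end{document}
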